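\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\mf}{\mathfrak}
\newcommand*{\Cent}{\mathsf{Cent}}
\newcommand*{\Norm}{\mathsf{Norm}}
\newcommand*{\UT}{\mathrm{UT}}

\begin{document}

\title{Free subgroups in tensor completions of nilpotent groups}
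\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a commutative ring $R$, the tensor completion of a group is its universal $R$-group. In 1996, Myasnikov and Remeslennikov posed the problem of showing that the completion of a free nilpotent group can be non-nilpotent. We solve this problem in a sharp form. If $R$ is torsion-free, then the completion of a free nilpotent group of class $c$ and rank at least two is nilpotent when $c\leq 2$ or $R\subseteq\mathbb{Q}$, and contains a non-abelian free subgroup in all other cases. In the opposite direction, every finitely generated torsion-free nilpotent group embeds in another such group whose tensor completion over any field of characteristic zero is its Hall completion. The main tool is a variant of the twists of $R$-group structures introduced by Ivanov, Kadantsev and Krasilnikov.
\end{abstract}

\maketitle

\tableofcontents

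\section*{Introduction}

An $R$-group is a group whose elements can be raised to powers in a ring $R$, subject to axioms which, for abelian groups, are those of an $R$-module. The notion is due to Lyndon~\cite{Lyn}, and we use the version of Myasnikov--Remeslennikov~\cite{MR94}. Every group $G$ has a universal homomorphism
\[
G\to C_R(G)
\]
to an $R$-group, called its \emph{tensor completion} or \emph{$R$-completion}. Myasnikov and Remeslennikov described $C_R(G)$ for a class of groups containing the torsion-free hyperbolic groups, and ended that paper with a list of open problems. The second of them asks for a proof that the completion of a free non-abelian nilpotent (solvable) group can be non-nilpotent (non-solvable)~\cite[\S9, Question~2]{MR96}.

The results obtained since then for nilpotent groups point the other way. Completions of groups of class two again have class at most two~\cite{Ama,AMN}, and their structure was recently described by Amaglobeli and Myasnikov~\cite{AM}. For $R\subseteq\Q$, nilpotency is preserved in every class~\cite{AIP}. Ivanov, Kadantsev and Krasilnikov~\cite{IKK} proved that, over a binomial ring, the completion of a nilpotent group becomes nilpotent once the Hall--Petresco identities are imposed on it. They deduced that its $R$-localization, which is a further quotient, is nilpotent. They also report that the nilpotency of $C_R(G)$ itself had been assumed in a published proof, since corrected. Ivanov and Kadantsev~\cite{IK} have constructed a non-nilpotent localization of a finite $p$-group, but their functor is of a different kind. To our knowledge, no nilpotent group with a non-nilpotent tensor completion was known. Our main result gives the complete answer for free nilpotent groups.

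\begin{theorem*}[Theorem~\ref{thm:main}]
Let $R\neq 0$ be a torsion-free commutative ring, and let $N$ be a free nilpotent group of class $c$ with a basis containing two distinct elements $a,b$. If $c\leq2$ or $R\subseteq\Q$, then $C_R(N)$ is nilpotent. Otherwise, for every $r\in R\setminus\Q$, the elements
\[
[a^r,b,b,b],\qquad [b^r,a,a,a]
\]
freely generate a free subgroup of $C_R(N)$.
\end{theorem*}

Thus the subrings of $\Q$ are the only non-zero torsion-free commutative rings whose completion functor preserves nilpotency. Free subgroups appear for $R=\Z[\sqrt2]$, $\Z[t]$, $\Z_p$ and $\mathbb{R}$, for example. Since the free nilpotent group of rank two and class three is metabelian, the theorem also answers the solvable half of the question. In fact, we prove a general criterion (Theorem~\ref{thm:criterion}). It applies to all two-generator torsion-free nilpotent groups of class at least three, and to $\UT_n(\Z)$ for $n\geq4$ (Corollary~\ref{cor:examples}).

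The proof builds on an idea from~\cite{IKK}. There, the Hall--Petresco identities are viewed as identities between polynomial functions, and they are broken by \emph{twisting} an $R$-group structure with a derivation. We give a form of twisting that needs no derivation, and use it to make the function $n\mapsto (a^r)^{b^n}$ exponential rather than polynomial. The group that we twist is a semidirect product of a nilpotent group and a group of Lie series. Its untwisted powers are defined by imitating the Jordan decomposition in algebraic groups, and freeness is detected by the Magnus embedding.

One might hope to recover nilpotency by passing to the largest nilpotent quotient of $C_R(N)$. The same method shows that there is no such quotient.

\begin{theorem*}[Theorem~\ref{thm:nilpotent}]
Let $R\not\subseteq\Q$ be an integral domain of characteristic zero, and let $n\geq3$. If $N$ is free nilpotent of rank at least two and class at least three, then $C_R(N)$ has a quotient $R$-group of class exactly $n$. Moreover, there is a nilpotent $R$-group of class $n$ with no non-trivial central $R$-ideal.
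\end{theorem*}

It is recorded as open in~\cite{AM} whether the natural definitions of nilpotency for $R$-groups agree; they do in class two. The last assertion separates two of them in every higher class: the commutator law does not imply the existence of a finite central series of $R$-ideals. Our example is modelled on the $\Z_p$-group of class three from~\cite[Th.~11.14]{IKK}, whose center is not an ideal.

The nilpotency class alone does not decide whether a completion is nilpotent. By adjoining enough polynomial functions to a nilpotent group, we make the Hall--Petresco identities follow from the axioms of an $R$-group. Below, $H_k$ denotes Hall's completion~\cite{Hall}.

\begin{theorem*}[Theorem~\ref{thm:embedding}]
Every finitely generated torsion-free nilpotent group embeds in a finitely generated torsion-free nilpotent group $L$ such that $C_k(L)\cong H_k(L)$ for every field $k$ of characteristic zero.
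\end{theorem*}

So the class of groups with nilpotent completion is not closed under taking subgroups. We do not classify these groups, and we leave the following question open.

\begin{problem}
Let $G$ be a finitely generated nilpotent group and $k$ a field of characteristic zero. If $C_k(G)$ is not nilpotent, must it contain a non-abelian free subgroup?
\end{problem}

\section{\texorpdfstring{$R$}{R}-groups}

In this section we fix the terminology and collect the cases in which completions are known to be nilpotent. All rings of exponents are commutative and unital.

\begin{notation}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed, and $[x,{}_n\,y]=[x,y,\dots,y]$ with $n$ copies of $y$. Centralizers and normalizers are denoted by $\Cent$ and $\Norm$.
\end{notation}

\begin{definition}[$R$-group]
An \emph{$R$-group} is a group $G$ with operations $x\mapsto x^r$, $r\in R$, such that
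\begin{itemize}
\item[(R1)] $x^{r+s}=x^rx^s$;
\item[(R2)] $x^1=x$;
\item[(R3)] $(x^r)^s=x^{rs}$;
\item[(R4)] $(x^y)^r=(x^r)^y$;
\item[(R5)] $(xy)^r=x^ry^r$ whenever $xy=yx$.
\end{itemize}
Subgroups closed under these operations are \emph{$R$-subgroups}, and homomorphisms preserving them are \emph{$R$-homomorphisms}. A normal $R$-subgroup $J$ is an \emph{$R$-ideal} if $[x,y]\in J$ implies $y^{-r}x^{-r}(xy)^r\in J$ for all $r$. The $R$-ideals are the kernels of $R$-homomorphisms. The functor $C_R$ is left adjoint to the forgetful functor from $R$-groups to groups, and $C_R(G)$ is generated as an $R$-group by the image of $G$~\cite{MR94}.
\end{definition}

By (R4), centralizers are $R$-subgroups. Hence commuting subgroups generate commuting $R$-subgroups, and an abelian subgroup generates an $R$-module.

\begin{notation}[Mal'cev correspondence]
Let $k$ be a field of characteristic zero. For a finite-dimensional nilpotent Lie algebra $\mf h$ over $k$, we write $\exp\mf h$ for the group given by the Baker--Campbell--Hausdorff formula. It is a $k$-group with $(\exp\xi)^r=\exp(r\xi)$. The exponential map takes centralizers of elements and normalizers of subalgebras to the corresponding centralizers and normalizers in the group.

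If $\mf g$ is such an algebra over $\Q$, we put $\mf g_k=\mf g\otimes k$. The group $\exp\mf g_k$ is generated by the elements $\exp(r\xi)$ with $r\in k$ and $\xi\in\mf g$. If $G$ is a finitely generated torsion-free nilpotent group with Mal'cev Lie algebra $\mf g$, then its Hall completion is $H_k(G)=\exp\mf g_k$ (see~\cite{Hall,CMZ}).
\end{notation}

\begin{proposition}[\cite{Ama,AMN,AIP,IKK}]
\label{prop:known}
Let $G$ be nilpotent of class at most $c$. If $c\leq2$ or $R\subseteq\Q$, then $C_R(G)$ is nilpotent of class at most $c$. If $G$ is also finitely generated and torsion-free, then $C_\Q(G)\cong H_\Q(G)$.
\end{proposition}

\begin{proof}
Put $C=C_R(G)$. Since centralizers are $R$-subgroups, $Z(G)$ maps into $Z(C)$. This settles the case $c\leq1$. By (R5), the quotient $C/Z(C)$ inherits operations satisfying (R1)--(R4), so its centralizers are closed under them. If $c=2$, the image of $G$ in this quotient is abelian and generates it under these operations. Hence $C/Z(C)$ is abelian.

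Let $R\subseteq\Q$. An $R$-group has no $p$-torsion when $p$ is invertible in $R$, so it receives no non-trivial homomorphism from $R/\Z$. By~\cite[Prop.~2.6 and~6.1]{IKK}, such an $R$-group satisfies the Hall--Petresco identities. So $C$ is the Hall--Petresco completion of $G$. The latter has class at most $c$, and equals $H_R(G)$ if $G$ is finitely generated and torsion-free~\cite[Prop.~6.4, Lemma~10.6]{IKK}.
\end{proof}

\section{Twists without derivations}

In this section we explain how to change the powers in an $R$-group while keeping its multiplication, and how to produce the required data from centralizers.

\begin{definition}[Shear]
A \emph{shear} of a group $E$ is a function $\tau:E\to E$ such that, for all $x,y\in E$,
\begin{itemize}
\item[(S1)] $\tau(x^y)=\tau(x)^y$;
\item[(S2)] $\tau(xy)=\tau(x)\tau(y)$ whenever $xy=yx$;
\item[(S3)] $\tau(\tau(x))=1$.
\end{itemize}
\end{definition}

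These are three of the four axioms of a twisting map in~\cite[Def.~11.3]{IKK}. The remaining axiom says that $\tau$ commutes with $R$-powers. For us, the failure of that axiom takes the place of a derivation.

\begin{proposition}
\label{prop:twist}
Let $\tau$ be a shear of an $R$-group $E$. Then $\Phi(x)=x\tau(x)$ is a bijection with inverse $x\mapsto x\tau(x)^{-1}$, and the operations
\begin{equation}
x^{(r)}=\Phi^{-1}\bigl(\Phi(x)^r\bigr)
\end{equation}
define an $R$-group structure on $E$. We denote this $R$-group by $E^\tau$.
\end{proposition}

\begin{proof}
By (S1), $\tau(x)$ commutes with every element that commutes with $x$. So if $x$ and $y$ commute, then $x,y,\tau(x),\tau(y)$ commute pairwise. By (S2) and (S3), we have $\tau(x\tau(x)^{\pm1})=\tau(x)$, which gives the formula for $\Phi^{-1}$.

It follows that $\Phi$ and $\Phi^{-1}$ commute with conjugation, take commuting pairs to commuting pairs, and are multiplicative on such pairs. The axioms (R1)--(R5) involve only conjugation and products of commuting elements. They are therefore carried over by $\Phi$.
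\end{proof}

\begin{lemma}
\label{lemma:glue}
Let $(A_i)$ be a family of pairwise non-conjugate abelian subgroups of a group $E$, and let $\theta_i$ be a non-trivial endomorphism of $A_i$. Assume that, for all $i$ and all $a\in A_i$:
\begin{itemize}
\item[(a)] $\Cent_E(a)=A_i$ if $\theta_i(a)\neq1$;
\item[(b)] $\theta_i(a^g)=\theta_i(a)^g$ for $g\in\Norm_E(A_i)$;
\item[(c)] $\theta_i(\theta_i(a))=1$.
\end{itemize}
Then there is a shear $\tau$ of $E$ such that $\tau(a^g)=\theta_i(a)^g$ for $a\in A_i$ and $g\in E$, and $\tau=1$ outside the conjugates of the $A_i$.
\end{lemma}

\begin{proof}
By (a), each $A_i$ is a maximal abelian subgroup. To see that $\tau$ is well defined, let $a^g=b^h$ with $a\in A_i$ and $b\in A_j$. We may assume that $\theta_i(a)\neq1$. Then $A_j^h\subseteq\Cent_E(a^g)=A_i^g$, so $A_j^h=A_i^g$. Hence $i=j$ and $gh^{-1}$ normalizes $A_i$. Now (b) gives $\theta_i(a)^g=\theta_i(b)^h$.

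Axiom (S1) holds by construction, and (S3) follows from (c). Let $x$ and $y$ commute. If $\tau$ is trivial on $x$, $y$ and $xy$, then (S2) holds. Otherwise, (a) shows that these three elements lie in one conjugate of some $A_i$, and $\tau$ is a homomorphism on that conjugate.
\end{proof}

\section{An \texorpdfstring{$R$}{R}-group of Lie series}
\label{section:series}

In this section we construct the $R$-group that will be twisted. Throughout, $\rho:R\to k$ is a ring homomorphism to a field of characteristic zero, $H$ is a $k$-group, and
\[
\ell=(\ell_1,\ell_2):H\to k^2
\]
is a $k$-homomorphism. We regard $H$ as an $R$-group via $\rho$. We call $r\in R$ \emph{irrational} if the images of $1$ and $r$ in $R\otimes\Q$ are linearly independent over $\Q$.

\begin{notation}[The field $F_0$]
The group algebra over $k$ of the torsion-free abelian group $k^2$ is a domain. Let $F_0$ be its field of fractions. We write $X^\alpha Y^\beta\in F_0^\times$ for the group element $(\alpha,\beta)\in k^2$.
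\end{notation}

\begin{lemma}
\label{lemma:field}
There are a field $F\supseteq F_0$ and an $R$-module structure $(\lambda,r)\mapsto\lambda*r$ on $F$ that is $F_0$-linear in $\lambda$ and satisfies $1*r\neq\rho(r)$ for every irrational $r$.
\end{lemma}

\begin{proof}
Choose an extension $F$ of $F_0$ whose degree $\kappa$ is infinite and at least $\dim_\Q R\otimes\Q$; a large purely transcendental extension will do. There is an isomorphism of $F_0$-vector spaces $F\cong(R\otimes F_0)^{\oplus\kappa}$ that sends $1$ to the element $1\otimes1$ of one summand. Transport the $R$-module structure along it. Then $1*r-\rho(r)$ corresponds to $r\otimes1-1\otimes\rho(r)$, which is non-zero if $r$ is irrational.
\end{proof}

\begin{notation}[The groups $U$ and $E$]
Let $\mathcal L\subseteq F\langle\!\langle x,y\rangle\!\rangle$ be the completed free Lie algebra on $x,y$, and let $U=\exp\mathcal L$. The group $H$ acts on $\mathcal L$ and on $U$ by the continuous $F$-linear automorphisms with
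\begin{equation}
x^h=X^{\ell_1(h)}x,\qquad y^h=Y^{\ell_2(h)}y.
\end{equation}
We put $E=H\ltimes U$. On the component of bidegree $(i,j)$, the element $h$ acts as the scalar $X^{i\ell_1(h)}Y^{j\ell_2(h)}$. Therefore
\begin{equation}
\label{eq:fixed}
\Cent_U(h)=
\begin{cases}
U, & \ell_1(h)=\ell_2(h)=0,\\
\exp(Fy), & \ell_1(h)\neq0=\ell_2(h),\\
\exp(Fx), & \ell_1(h)=0\neq\ell_2(h),\\
1, & \ell_1(h)\neq0\neq\ell_2(h).
\end{cases}
\end{equation}
In particular, $\Cent_U(h)$ is $H$-invariant and is contained in $\Cent_U(h^r)$ for every $r\in R$.
\end{notation}

\begin{lemma}
\label{lemma:U}
There is an $R$-group structure on $U$ for which $H$ acts by $R$-automorphisms and
\[
\exp(\lambda x)^r=\exp((\lambda*r)x),\qquad \exp(\lambda y)^r=\exp((\lambda*r)y).
\]
\end{lemma}

\begin{proof}
Order the monomials in $x,y$ by degree and then lexicographically. Call a non-zero $w\in\mathcal L$ \emph{monic} if the least monomial occurring in it has coefficient $1$. For monic $w$ and $\lambda\in F$, put
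\[
\exp(\lambda w)^r=\exp((\lambda*r)w).
\]
This makes each subgroup $\exp(Fw)$ an $R$-module, so (R1)--(R3) hold.

Commuting elements $w,w'\in\mathcal L$ are proportional. Indeed, suppose both are non-zero. Their lowest homogeneous components commute, and hence are proportional, because subalgebras of free Lie algebras are free~\cite[Th.~2.5]{Reu}. So for a suitable $\lambda$, the series $w'-\lambda w$ commutes with $w$ and begins in a higher degree than $w$. The same argument shows that it is zero. Thus any two commuting elements of $U$ lie in one subgroup $\exp(Fw)$, which proves (R5).

Conjugation by $U$ preserves lowest homogeneous components, so it preserves monic elements. This proves (R4). Finally, an element of $H$ sends a monic $w$ to $\mu w'$ with $w'$ monic and $\mu\in F_0^\times$, and $(\lambda\mu)*r=(\lambda*r)\mu$.
\end{proof}

\begin{lemma}
\label{lemma:jordan}
Let $g,h\in H$.
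\begin{enumerate}
\item If $u\in\Cent_U(h)$, then $gu$ is conjugate by an element of $\Cent_U(h)$ to an element $gu'$ with $u'\in\Cent_U(g)\cap\Cent_U(h)$.
\item If $u,u'\in\Cent_U(g)$, $v\in U$ and $(gu)^v=gu'$, then $v\in\Cent_U(g)$.
\item If $u\in\Cent_U(h)$, then $\Cent_E(hu)\subseteq\Cent_H(h)\,\Cent_U(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathcal L=\mathcal L'\oplus\mathcal L''$, where $\mathcal L'$ is the product of the bihomogeneous components fixed by $g$ and $\mathcal L''$ is the product of the others. The map $w\mapsto w-w^g$ is bijective on each component of $\mathcal L''$. If $u\in U$ and $w\in\mathcal L$ has lowest component $w_n$ of degree $n$, then $(gu)^{\exp w}=gu_1$, where $u_1=\exp(-w^g)\,u\exp(w)$. Hence
\begin{equation}
\label{eq:step}
\log u_1\equiv\log u+w_n-w_n^g \quad\text{modulo terms of degree}>n.
\end{equation}

(1) Suppose that the components of $\log u$ of degree less than $n$ lie in $\mathcal L'$. By~\eqref{eq:step}, we can remove the $\mathcal L''$-part in degree $n$ by conjugating by $\exp(w_n)$, with $w_n$ homogeneous of degree $n$. Since $\log u$ is fixed by $h$, we may take $w_n$ to be fixed by $h$. Do this for $n=1,2,\dots$. The product $\exp(w_1)\exp(w_2)\cdots$ converges to the required element.

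(2) Write $\log v=p+q$ with $p\in\mathcal L'$ and $q\in\mathcal L''$. Suppose that $q\neq0$, and let $q_n$ be its lowest component. Then $v=\exp(p)\exp(w)$, where $w$ has lowest component $q_n$. Apply~\eqref{eq:step} to $u^{\exp p}\in\Cent_U(g)$ and $w$. It gives $q_n-q_n^g\in\mathcal L'$. But this is a non-zero element of $\mathcal L''$, a contradiction.

(3) Let $g'v$ commute with $hu$, where $g'\in H$ and $v\in U$. Projecting to $H$, we see that $g'$ commutes with $h$. Hence $(hu^{g'})^v=hu$, and $v\in\Cent_U(h)$ by (2).
\end{proof}

\begin{proposition}
\label{prop:E}
The formula
\begin{equation}
\label{eq:power}
\bigl((hu)^v\bigr)^r=(h^ru^r)^v,\qquad h\in H,\quad u\in\Cent_U(h),\quad v\in U,
\end{equation}
defines an $R$-group structure on $E$.
\end{proposition}

\begin{proof}
Every element of $E$ has the form $(hu)^v$, by Lemma~\ref{lemma:jordan}(1) applied with $\Cent_U(1)=U$. Suppose that $(hu)^v=(h'u')^{v'}$. Then $h=h'$. By Lemma~\ref{lemma:jordan}(2), the element $t=vv'^{-1}$ commutes with $h$, so $u'=u^t$. It also commutes with $h^r$, so $(h^ru^r)^v=(h^ru'^r)^{v'}$. Thus~\eqref{eq:power} is well defined.

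Since $H$ acts by $R$-automorphisms, we have $u^r\in\Cent_U(h)\subseteq\Cent_U(h^s)$ for all $r,s\in R$. This gives (R1)--(R3). Axiom (R4) holds for conjugation by $U$ by definition. For $g\in H$, it follows from $((hu)^v)^g=(h^gu^g)^{v^g}$.

To prove (R5), let $e,e'\in E$ commute. By (R4), we may assume that $e=hu$ with $u\in\Cent_U(h)$. By Lemma~\ref{lemma:jordan}(3), we have $e'=gu'$ with $g\in\Cent_H(h)$ and $u'\in\Cent_U(h)$. Conjugating both elements by an element of $\Cent_U(h)$, we may assume that $u'$ also commutes with $g$. Lemma~\ref{lemma:jordan}(3), applied to $e'$, now shows that $u$ commutes with $g$. So $h$ and $g$ commute with each other and with $u,u'$. Since $e$ and $e'$ commute, so do $u$ and $u'$. Therefore
\[
(ee')^r=(hg)^r(uu')^r=h^rg^ru^ru'^r=e^re'^r.\qedhere
\]
\end{proof}

\section{Free subgroups}

In this section we twist the $R$-group $E$ along two centralizers and deduce the main theorem.

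\begin{definition}[Isolated pair]
Let $\mf h$ be a finite-dimensional nilpotent Lie algebra over a field $k$ of characteristic zero. Let $\xi_1,\xi_2\in\mf h$ have centralizers $\mf a_1,\mf a_2$. The pair $(\xi_1,\xi_2)$ is called \emph{isolated} if there are linear forms $\ell_1,\ell_2$ on $\mf h$, vanishing on $[\mf h,\mf h]$, such that for $\{i,j\}=\{1,2\}$:
\begin{itemize}
\item[(I1)] $\ell_i(\xi_i)=1$, and $\ell_j$ vanishes on the normalizer of $\mf a_i$;
\item[(I2)] $\mf a_i$ is abelian, and it is the centralizer of every $\xi\in\mf a_i$ with $\ell_i(\xi)\neq0$.
\end{itemize}
\end{definition}

\begin{example}
\label{ex:filiform}
For $\mu_1,\mu_2\in k^\times$, let $\mf f(\mu_1,\mu_2)$ have basis $\xi_1,\xi_2,\eta,\zeta$, where $\zeta$ is central and
\[
[\xi_1,\xi_2]=\eta,\qquad [\xi_1,\eta]=\mu_1\zeta,\qquad [\xi_2,\eta]=\mu_2\zeta.
\]
This algebra is metabelian of class three. For $\alpha\neq0$, the centralizer of $\alpha\xi_i+\delta\zeta$ is $k\xi_i+k\zeta$, and the normalizer of this subalgebra is $k\xi_i+k\eta+k\zeta$. So $(\xi_1,\xi_2)$ is isolated, with $\ell_i$ the coefficient of $\xi_i$.
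\end{example}

\begin{example}
\label{ex:UT}
Let $\mf h$ be the algebra of strictly upper triangular $4\times4$ matrices. Put
\[
\nu_1=e_{12}+e_{23}+e_{34},\qquad \nu_2=e_{12}+e_{23}+2e_{34},\qquad \xi_i=\log(1+\nu_i).
\]
For $\xi\in\mf h$ with superdiagonal $(\beta_1,\beta_2,\beta_3)$, put
\[
\ell_1(\xi)=-2\beta_1+4\beta_2-\beta_3,\qquad \ell_2(\xi)=\beta_1-2\beta_2+\beta_3.
\]
Then $\ell_i(\xi_j)=\delta_{ij}$. If all $\beta_i$ are non-zero, then $\xi$ is conjugate to a single Jordan block, so its centralizer in $\mf h$ is spanned by $\xi,\xi^2,\xi^3$. Hence $\mf a_i$ is spanned by $\nu_i,\nu_i^2,\nu_i^3$, and (I2) holds. Modulo $e_{14}$, we have
\begin{align*}
[\nu_1,\xi]&\equiv(\beta_2-\beta_1)e_{13}+(\beta_3-\beta_2)e_{24}, & \nu_1^2&=e_{13}+e_{24},\\
[\nu_2,\xi]&\equiv(\beta_2-\beta_1)e_{13}+(\beta_3-2\beta_2)e_{24}, & \nu_2^2&=e_{13}+2e_{24}.
\end{align*}
So $[\nu_1,\xi]\in\mf a_1$ forces $\ell_2(\xi)=0$, and $[\nu_2,\xi]\in\mf a_2$ forces $\ell_1(\xi)=0$. Thus $(\xi_1,\xi_2)$ is isolated.
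\end{example}

\begin{theorem}
\label{thm:criterion}
Let $\rho:R\to k$ be a ring homomorphism to a field of characteristic zero, and let $r\in R$ be irrational. Let $(\xi_1,\xi_2)$ be an isolated pair in a Lie algebra $\mf h$ over $k$ of class $c$. Suppose that a group homomorphism $G\to\exp\mf h$ sends $g_1,g_2$ to $\exp\xi_1,\exp\xi_2$. Then
\[
[g_1^r,{}_c\,g_2],\qquad [g_2^r,{}_c\,g_1]
\]
freely generate a free subgroup of $C_R(G)$.
\end{theorem}

\begin{proof}
Put $H=\exp\mf h$ and $a_i=\exp\xi_i$. The forms $\ell_1,\ell_2$ define a $k$-homomorphism $\ell:H\to k^2$ with $\ell(a_1)=(1,0)$ and $\ell(a_2)=(0,1)$. Let $E=H\ltimes U$ be the $R$-group of Proposition~\ref{prop:E}. We also write $\ell$ for the composite $E\to H\to k^2$.

\emph{The shear.} By (I1), $\exp\mf a_1$ centralizes $\exp(Fy)$, and $\exp\mf a_2$ centralizes $\exp(Fx)$. So we have abelian subgroups
\[
A_1=\exp\mf a_1\times\exp(Fy),\qquad A_2=\exp\mf a_2\times\exp(Fx).
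\]
They are not conjugate, because $\ell(A_1)=k\times0$ and $\ell(A_2)=0\times k$. Define non-trivial endomorphisms $\theta_i$ of $A_i$ by
\[
\theta_1(a)=\exp(\ell_1(a)y),\qquad \theta_2(a)=\exp(\ell_2(a)x).
\]
We check the conditions of Lemma~\ref{lemma:glue} for $i=1$; the case $i=2$ is symmetric. Condition (c) holds because $\ell$ vanishes on $U$.

Let $hu\in A_1$ with $\ell_1(h)\neq0$. Then $\Cent_H(h)=\exp\mf a_1$ by (I2), and $\Cent_U(h)=\exp(Fy)$ by~\eqref{eq:fixed}. Lemma~\ref{lemma:jordan}(3) gives $\Cent_E(hu)=A_1$, which is (a).

Let $gv$ normalize $A_1$, where $g\in H$ and $v\in U$. Then $g$ normalizes $\exp\mf a_1$, so $\ell_2(g)=0$ by (I1). Hence $g$ centralizes $\exp(Fy)$ and normalizes $A_1$. So $v$ also normalizes $A_1$, and $a_1^v\in a_1\exp(Fy)$. Lemma~\ref{lemma:jordan}(2) gives $v\in\exp(Fy)$. Thus $\Norm_E(A_1)$ centralizes the image of $\theta_1$. Since $\ell_1$ is invariant under conjugation, (b) follows.

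\emph{The twisted powers.} Let $\tau$ be the resulting shear, and put $\varepsilon=1*r-\rho(r)$. By Lemma~\ref{lemma:field}, $\varepsilon\neq0$. We have $\Phi(a_1)=a_1\exp(y)$, so
\[
\Phi(a_1)^r=a_1^r\exp((1*r)y)\in A_1.
\]
The value of $\ell_1$ on this element is $\rho(r)$. The same computation applies to $a_2$. Therefore, in $E^\tau$,
\begin{equation}
\label{eq:twisted}
a_1^{(r)}=a_1^r\exp(\varepsilon y),\qquad a_2^{(r)}=a_2^r\exp(\varepsilon x).
\end{equation}

\emph{The commutators.} If $h\in H$ and $\ell_2(h)=0$, then both $h$ and $[h,a_2]$ centralize $\exp(Fy)$. Hence
\[
[h\exp(\lambda y),a_2]=[h,a_2]\exp((Y-1)\lambda y).
\]
We apply this formula $c$ times, and argue in the same way for $a_2^{(r)}$. Since $\gamma_{c+1}(H)=1$, we obtain
\begin{equation}
[a_1^{(r)},{}_c\,a_2]=\exp(\mu y),\qquad [a_2^{(r)},{}_c\,a_1]=\exp(\lambda x),
\end{equation}
where $\mu=(Y-1)^c\varepsilon\neq0$ and $\lambda=(X-1)^c\varepsilon\neq0$.

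These two elements freely generate a free group, by the argument of Magnus. Indeed, consider a non-empty reduced word in them. The monomial with one letter for each syllable occurs in its value, and its coefficient is a product of non-zero integer multiples of $\lambda$ and $\mu$.

The homomorphism $G\to H\subseteq E$ induces an $R$-homomorphism $C_R(G)\to E^\tau$. It sends the two elements in the statement to $\exp(\mu y)$ and $\exp(\lambda x)$. Hence they are a basis of a free subgroup.
\end{proof}

If $R$ has an irrational element, then $R\otimes\Q\neq0$. So a homomorphism $\rho$ as above exists: take for $k$ any residue field of $R\otimes\Q$. A non-zero torsion-free ring embeds in $R\otimes\Q$, and its irrational elements are those outside $\Q$.

\begin{theorem}
\label{thm:main}
Let $R\neq0$ be a torsion-free commutative ring, and let $N$ be a free nilpotent group of class $c$ with a basis containing two distinct elements $a,b$.
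\begin{enumerate}
\item If $c\leq2$ or $R\subseteq\Q$, then $C_R(N)$ is nilpotent of class at most $c$.
\item If $c\geq3$ and $r\in R\setminus\Q$, then $[a^r,b,b,b]$ and $[b^r,a,a,a]$ freely generate a free subgroup of $C_R(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop:known}. For (2), send $a,b$ to $\exp\xi_1,\exp\xi_2\in\exp\mf f(1,1)$, and send the other basis elements to $1$. Now apply Example~\ref{ex:filiform} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}
\label{cor:examples}
Let $R$ be a commutative ring with $\dim_\Q R\otimes\Q\geq2$. Then $C_R(G)$ contains a non-abelian free subgroup whenever $G$ maps onto one of the following groups:
\begin{enumerate}
\item a finitely generated torsion-free nilpotent group of class at least three whose abelianization has torsion-free rank two;
\item the group $\UT_n(\Z)$ with $n\geq4$;
\item a free solvable group of rank and derived length at least two.
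\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis of Theorem~\ref{thm:criterion} passes from a quotient of $G$ to $G$. So we may assume that $G$ is one of the listed groups.

(1) Let $\mf g$ be the Mal'cev Lie algebra of $G$. Then $\mf g/\gamma_2(\mf g)$ has dimension two, and $\gamma_2(\mf g)/\gamma_3(\mf g)$ has dimension one. Factoring out $\gamma_4(\mf g)$ and a hyperplane of $\gamma_3(\mf g)/\gamma_4(\mf g)$, we obtain a four-dimensional algebra $\mf f$ of class three. The centralizer of $\gamma_2(\mf f)$ maps to a line in $\mf f/\gamma_2(\mf f)$, and $G$ maps onto a lattice in this plane. Choose $g_1,g_2\in G$ whose images in the plane are independent and lie off the line. Their logarithms $\xi_1,\xi_2\in\mf f$ identify $\mf f_k$ with some $\mf f(\mu_1,\mu_2)$, so Example~\ref{ex:filiform} applies.

(2) The group maps onto $\UT_4(\Z)$, which contains the matrices $1+\nu_i$ of Example~\ref{ex:UT}.

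(3) The group $\exp\mf f(1,1)$ is metabelian, so the proof of Theorem~\ref{thm:main}(2) applies.
\end{proof}

\section{Nilpotent quotients}

In this section we replace the exponential function by its truncations. This produces nilpotent quotients of every class.

\begin{theorem}
\label{thm:nilpotent}
Let $R\not\subseteq\Q$ be an integral domain of characteristic zero, and let $n\geq3$. There is a nilpotent $R$-group $\Gamma_n$ of class $n$ with the following properties.
\begin{enumerate}
\item If $N$ is free nilpotent of rank at least two and class at least three, then there is an $R$-homomorphism $C_R(N)\to\Gamma_n$ whose image has class $n$.
\item The only $R$-ideal contained in $Z(\Gamma_n)$ is the trivial one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$ be the field of fractions of $R$. Put $M=k[s]/(s^n)$ and $\zeta=s^{n-1}$, and denote the unit of $M$ by $1_M$. Consider the Lie algebra
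\[
\mf e=k\xi_1\oplus k\xi_2\oplus k\eta\oplus M
\]
with the brackets
\[
[\xi_1,\xi_2]=\eta,\qquad [\xi_1,\eta]=[\xi_2,\eta]=\zeta,\qquad [m,\xi_2]=sm\quad(m\in M),
\]
in which $M$ commutes with $\xi_1$, with $\eta$ and with itself. It is the quotient of a semidirect product $\mf f(1,1)\ltimes M$ by a central line. It has class $n$, since $\gamma_j(\mf e)=s^{j-1}M$ for $j\geq3$.

The subspace $\mf a=k\xi_1+M$ is abelian, and
\[
[\alpha\xi_1+m,\ \beta\xi_2+\gamma\eta]=\alpha\beta\eta+\alpha\gamma\zeta+\beta sm.
\]
This formula shows three things. The center of $\mf e$ is $k\zeta$. If $\alpha\neq0$, the centralizer of $\alpha\xi_1+m$ is $\mf a$. The normalizer of $\mf a$ is $\mf a+k\eta$, which centralizes $M$.

Choose $r\in R\setminus\Q$ and a $\Q$-linear map $\phi:k\to k$ with $\phi(1)=0$ and $\phi(r)=-1$. By the above, the endomorphism
\[
\theta\bigl(\exp(\alpha\xi_1+m)\bigr)=\exp(\phi(\alpha)1_M)
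\]
of $\exp\mf a$ satisfies the conditions of Lemma~\ref{lemma:glue}. Let $\tau$ be the resulting shear, and put $\Gamma_n=(\exp\mf e)^\tau$. For $a=\exp\xi_1$ and $b=\exp\xi_2$, we have
\begin{equation}
\label{eq:nil-twist}
a^{(r)}=a^r\exp(1_M),\qquad \exp(m)^{\exp(\gamma\xi_2)}=\exp(e^{\gamma s}m).
\end{equation}
The shear is trivial on the elements whose $\xi_1$-coordinate is zero, so their powers are unchanged.

(1) The subgroup $\langle a,b\rangle$ has class three, so it is a quotient of $N$. We obtain an $R$-homomorphism $C_R(N)\to\Gamma_n$ whose image contains $a$, $b$ and $a^{(r)}$. This proves the claim for $n=3$. If $n\geq4$, then $[a^r,{}_{n-1}\,b]=1$. As in the proof of Theorem~\ref{thm:criterion}, we get
\[
[a^{(r)},{}_{n-1}\,b]=\exp\bigl((e^s-1)^{n-1}\bigr)=\exp\zeta\neq1.
\]

(2) Suppose that a central $R$-ideal $J$ contains $\exp(\gamma\zeta)$ with $\gamma\neq0$. Put $h=[a,\exp(\gamma\xi_2)]$. Then $h\in\exp(\gamma\eta+k\zeta)$, so $[a,h]=\exp(\gamma\zeta)\in J$. Since $ah$ is the conjugate of $a$ by $\exp(\gamma\xi_2)$, formula~\eqref{eq:nil-twist} gives $(ah)^{(r)}=(ah)^r\exp(e^{\gamma s})$. Hence $J$ contains
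\[
h^{(-r)}a^{(-r)}(ah)^{(r)}=h^{-r}a^{-r}(ah)^r\cdot\exp(e^{\gamma s}-1).
\]
The element $h^{-r}a^{-r}(ah)^r$ lies in $\exp(k\zeta)$, because $\xi_1$ and $\eta$ commute modulo $k\zeta$. The last factor does not, because $n\geq3$. So $J$ is not central, a contradiction.
\end{proof}

\section{Polynomial functions}

In this section we prepare for the embedding theorem. Throughout, $\mf n$ is a finite-dimensional nilpotent Lie algebra over a field of characteristic zero, $\mathcal U(\mf n)$ is its enveloping algebra, and $I=I_{\mf n}$ is the augmentation ideal. The \emph{weight} of a non-zero $\xi\in\mf n$ is the largest $w$ such that $\xi\in\gamma_w(\mf n)$.

\begin{definition}[Polynomial functions]
The module of \emph{polynomial functions of degree at most $m$} is the dual space
\[
P_m(\mf n)=\bigl(\mathcal U(\mf n)/I^{m+1}\bigr)^*,\qquad (\xi f)(u)=f(u\xi).
\]
It is a finite-dimensional nilpotent $\mf n$-module, and its formation commutes with extension of scalars. We have $P_m(\mf n)\subseteq P_{m+1}(\mf n)$ and $\gamma_w(\mf n)P_{m+w}(\mf n)\subseteq P_m(\mf n)$.
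\end{definition}

\begin{remark}[Adapted bases]
\label{rem:PBW}
Call an ordered basis of $\mf n$ \emph{adapted} if every $\gamma_j(\mf n)$ is spanned by a subset of it; the order is arbitrary. The weight of a monomial is the sum of the weights of its factors. By a classical observation of Birkhoff~\cite{Bir}, the ordered monomials of weight at least $n$ form a basis of $I^n$. Indeed, they lie in $I^n$, they are independent by the Poincar\'e--Birkhoff--Witt theorem, and reordering a product never lowers its weight.
\end{remark}

\begin{lemma}
\label{lemma:span}
Let $V\subseteq\gamma_w(\mf n)$ be an abelian subalgebra of dimension $d$ with $V\cap\gamma_{w+1}(\mf n)=0$.
\begin{enumerate}
\item If $0\neq v\in V$, then $vP_{m+w}(\mf n)=P_m(\mf n)$ for every $m\geq 0$.
\item If $n\leq wd$, then $P_n(\mf n)$ is the sum of the subspaces
\[
\{f\in P_n(\mf n)\mid v_1^2f=\dots=v_d^2f=0\},
\]
where $(v_1,\dots,v_d)$ runs over the bases of $V$.
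\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an adapted basis whose last element is $v$. By Remark~\ref{rem:PBW}, right multiplication by $v$ is an injection $\mathcal U(\mf n)/I^{m+1}\to\mathcal U(\mf n)/I^{m+w+1}$. Its dual is therefore surjective.

(2) Choose an adapted basis that ends with a basis of $V$. By Remark~\ref{rem:PBW}, the right $V$-module $\mathcal U(\mf n)/I^{n+1}$ is a direct sum of truncated symmetric algebras $S(V)/(V^{j+1})$ with $j\leq n/w\leq d$. There is one summand for each ordered monomial of weight at most $n$ in the other basis elements. The dual of such a summand is the space of ordinary polynomials on $V$ of degree at most $j$, on which $V$ acts by directional derivatives.

This space is spanned by products of at most $d$ linearly independent linear forms. Indeed, for $i\leq d$, the independent $i$-tuples are Zariski dense in $(V^*)^i$. So a functional vanishing on their products vanishes on all products of $i$ linear forms.

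Given such a product $f$, extend its factors to a basis of $V^*$, and let $(v_1,\dots,v_d)$ be the dual basis. Then $v_i^2f=0$ for all $i$.
\end{proof}

\begin{lemma}
\label{lemma:restrict}
Let $\mf u\subseteq\mf n$ be a subalgebra, and let $\mf n$ have class at most $c\geq1$. Then $P_{n-1}(\mf u)$ embeds in $P_{cn-1}(\mf n)$ as a $\mf u$-module, for every $n\geq1$.
\end{lemma}

\begin{proof}
Choose a basis of $\mf u$ compatible with the filtration $\mf u\cap\gamma_j(\mf n)$. Extend it to an adapted basis of $\mf n$, placing the elements of $\mf u$ last. Let $\pi:\mathcal U(\mf n)\to\mathcal U(\mf u)$ fix the ordered monomials in the basis of $\mf u$ and kill all other ordered monomials. This is a surjective homomorphism of right $\mathcal U(\mf u)$-modules. A monomial of weight at least $cn$ has at least $n$ factors, so $\pi(I_{\mf n}^{cn})\subseteq I_{\mf u}^n$. The dual of the induced map of quotients is the required embedding.
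\end{proof}

\section{Groups whose completion is the Hall completion}

In this section we prove the embedding theorem. The overgroup is built from iterated semidirect products with modules of functions, as in the Kaloujnine--Krasner embedding. The point is that these groups have enough commuting pairs for (R5) to determine all powers. Related linearity questions are studied for semisimple Lie algebras in~\cite{EP}.

\begin{definition}[Rigid Lie algebra]
A finite-dimensional nilpotent Lie algebra $\mf g$ over $\Q$ is called \emph{rigid} if, for every field $k$ of characteristic zero, every homomorphism from $\exp\mf g$ to a $k$-group extends to a $k$-homomorphism on $\exp\mf g_k$.
\end{definition}

\begin{lemma}
\label{lemma:sums}
Abelian Lie algebras are rigid, and a direct sum of two rigid Lie algebras is rigid.
\end{lemma}

\begin{proof}
An abelian subgroup of a $k$-group generates a $k$-vector space, which gives the first claim. For a direct sum, extend the homomorphism on each summand. The two images are the $k$-subgroups generated by two commuting subgroups, so they commute. The product of the two extensions is a $k$-homomorphism by (R5).
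\end{proof}

\begin{proposition}
\label{prop:rigid}
Let $\mf h$ be rigid, let $d>m\geq0$, and put $\mf n=\mf h^{\oplus d}$. Then $\mf l=\mf n\ltimes P_m(\mf n)$ is rigid.
\end{proposition}

\begin{proof}
Put $P=P_m(\mf n)$, and let $\varphi:\exp\mf l\to\Gamma$ be a homomorphism to a $k$-group. By Lemma~\ref{lemma:sums}, its restrictions to $\exp\mf n$ and $\exp P$ extend to $k$-homomorphisms on $\exp\mf n_k$ and $\exp P_k$. For $z$ in $\mf n_k$ or in $P_k$, we write $\psi(z)\in\Gamma$ for the image of $\exp z$.

For a non-zero element $\xi$ of $\mf h$ or $\mf h_k$, let $V_\xi$ be the span, over $\Q$ or $k$ respectively, of the $d$ copies of $\xi$. If $\xi$ has weight $w$, then $V_\xi$ satisfies the hypothesis of Lemma~\ref{lemma:span}, and $m+w\leq wd$.

\emph{Step 1: the two extensions define a homomorphism.} We must show that
\begin{equation}
\label{eq:compatible}
\psi(f)^{\psi(v)}=\psi(e^{-v}f)\qquad(v\in\mf n_k,\ f\in P_k).
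\end{equation}
For fixed $v$, both sides are $k$-homomorphisms in $f$. So the solutions $f$ form a $k$-subspace.

Let $0\neq\xi\in\mf h$, and let $v_1,\dots,v_d$ be a basis of $V_\xi$. Let $Q\subseteq P$ be the common kernel of $v_1^2,\dots,v_d^2$; it is invariant under $V_\xi$. For $f\in Q$, we have in $\exp\mf l$
\[
\exp(v_i)^{\exp f}=\exp(v_i)\exp(v_if),
\]
and the two factors on the right commute. Apply $\varphi$ and raise both sides to a power $r\in k$. By (R4) and (R5),
\[
\psi(rv_i)^{\psi(f)}=\psi(rv_i)\,\psi(r\,v_if).
\]
This is equivalent to $\psi(f)^{\psi(rv_i)}=\psi(f-r\,v_if)$, which is~\eqref{eq:compatible} for $rv_i$ and $f$.

By linearity, \eqref{eq:compatible} holds for $rv_i$ and all $f\in Q_k$. Composing conjugations, we obtain it for all $v\in(V_\xi)_k$ and $f\in Q_k$. By Lemma~\ref{lemma:span}(2), the spaces $Q$ span $P$, so it holds for all $v\in(V_\xi)_k$ and $f\in P_k$. The subgroups $\exp(V_\xi)_k$ generate $\exp\mf n_k$, so~\eqref{eq:compatible} holds in general.

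We therefore obtain a homomorphism $\tilde\varphi:\exp\mf l_k\to\Gamma$ extending $\varphi$.

\emph{Step 2: $\tilde\varphi$ is a $k$-homomorphism.} Consider the set
\[
S=\{z\in\mf l_k\mid \tilde\varphi(\exp rz)=\tilde\varphi(\exp z)^r\ \text{for all } r\in k\}.
\]
It contains $\mf n_k$ and $P_k$. By (R3) and (R5), it is closed under scalar multiples and under sums of commuting elements. So $S$ meets each abelian subalgebra in a subspace. We must show that $S=\mf l_k$.

Let $\xi\in\mf h_k$ be non-zero of weight $w$. For $\Psi\in P_{m+w}(\mf n_k)$, put
\[
V_\xi^\Psi=\{v+v\Psi\mid v\in V_\xi\}\subseteq\mf l_k.
\]
This subalgebra is abelian, since $[v+v\Psi,v'+v'\Psi]=vv'\Psi-v'v\Psi=0$. We claim that
\begin{equation}
\label{eq:good}
V_\xi^\Psi\subseteq S\qquad\text{for all }\Psi\in P_{m+w}(\mf n_k).
\end{equation}
This is true for $\Psi=0$. Suppose that it is true for $\Psi$. Let $\Theta\in P_{m+w}(\mf n_k)$ be killed by $v_1^2,\dots,v_d^2$ for some basis $v_1,\dots,v_d$ of $V_\xi$. Then $v_i+v_i\Psi\in S$ commutes with $v_i\Theta\in P_k$, so $v_i+v_i(\Psi+\Theta)\in S$. These $d$ elements span the abelian subalgebra $V_\xi^{\Psi+\Theta}$, which therefore lies in $S$. By Lemma~\ref{lemma:span}(2), every $\Psi$ is a sum of such elements $\Theta$. This proves~\eqref{eq:good}.

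Finally, consider $v+f$ with $0\neq v\in\mf n_k$ and $f\in P_k$, and let $w$ be the weight of $v$. Lemma~\ref{lemma:span}(1), applied to the line $kv$, gives $\Psi\in P_{m+w}(\mf n_k)$ with $v\Psi=f$. Write $v=u_1+\dots+u_d$, where $u_i$ lies in the $i$-th copy of $\mf h_k$. Each non-zero $u_i$ has weight at least $w$, so $u_i+u_i\Psi\in S$ by~\eqref{eq:good}. These elements commute pairwise, and their sum is $v+f$. Hence $v+f\in S$.
\end{proof}

\begin{theorem}
\label{thm:embedding}
Every finitely generated torsion-free nilpotent group $G$ embeds in a finitely generated torsion-free nilpotent group $L$ such that the natural map $C_k(L)\to H_k(L)$ is an isomorphism for every field $k$ of characteristic zero.
\end{theorem}

\begin{proof}
Let $\mf u_n$ be the algebra of strictly upper triangular $n\times n$ matrices over $\Q$. We show by induction that $\mf u_n$ embeds in a rigid algebra. The algebra $\mf u_2$ is abelian, hence rigid.

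Suppose that $\mf u_n\subseteq\mf h$ with $\mf h$ rigid. We have $\mf u_{n+1}\cong\mf u_n\ltimes\Q^n$. Send $z\in\Q^n$ to the functional taking $u\in\mathcal U(\mf u_n)$ to the first coordinate of $uz$. This defines a homomorphism of $\mf u_n$-modules $\Q^n\to P_{n-1}(\mf u_n)$. It is injective, as one sees by evaluating at $1,e_{12},\dots,e_{1n}$. By Lemma~\ref{lemma:restrict}, the module $\Q^n$ embeds in $P_m(\mf h)$ for some $m$.

Choose $d>m$, and identify $\mf h$ with the first summand of $\mf n=\mf h^{\oplus d}$. The projection $\mf n\to\mf h$ induces an embedding of $\mf h$-modules $P_m(\mf h)\subseteq P_m(\mf n)$. So $\mf u_{n+1}$ embeds in $\mf n\ltimes P_m(\mf n)$, which is rigid by Proposition~\ref{prop:rigid}.

By Jennings' theorem~\cite{Jen}, $G$ embeds in $\exp\mf u_n$ for some $n$, and hence in $\exp\mf l$ for a rigid algebra $\mf l$. Let $L\subseteq\exp\mf l$ be generated by $G$ and the exponentials of a basis of $\mf l$. Its Mal'cev Lie algebra is $\mf l$.

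Every $k$-group $\Gamma$ is a $\Q$-group. So by Proposition~\ref{prop:known}, a homomorphism $L\to\Gamma$ extends to $\exp\mf l$. By rigidity, it extends further to a $k$-homomorphism on $H_k(L)=\exp\mf l_k$. This extension is unique, because $L$ generates $H_k(L)$ as a $k$-group. Thus $H_k(L)$ has the universal property of $C_k(L)$.
\end{proof}

\begin{corollary}
For $G$ and $L$ as above, the image of $C_k(G)\to C_k(L)$ is isomorphic to $H_k(G)$.
\end{corollary}

\begin{proof}
This map is the composite of the surjection $C_k(G)\to H_k(G)$ and the injection $H_k(G)\to H_k(L)\cong C_k(L)$.
\end{proof}

\begin{example}
Let $G_{d,m}$ be the semidirect product of $\Z^d$ and the group of polynomials in $\Z[t_1,\dots,t_d]$ of degree at most $m$, on which $\Z^d$ acts by translations. It has class $m+1$, and its Mal'cev Lie algebra is $\Q^d\ltimes P_m(\Q^d)$. Let $m\geq2$, and let $k\neq\Q$ be a field of characteristic zero. If $d>m$, then $C_k(G_{d,m})\cong H_k(G_{d,m})$ by Proposition~\ref{prop:rigid}. The subgroup $G_{1,m}$ has the same class, but $C_k(G_{1,m})$ contains a non-abelian free subgroup by Corollary~\ref{cor:examples}(1).
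\end{example}

\end{document}
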